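\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\def\endproof{\null\hfill$\blacksquare$\bigskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ini}{\mathrm{in}}

\title{Well-posedness of the kinetic formulation and rigorous derivation of the Hall-Magneto-hydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
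We study the kinetic formulation of the Hall Magneto-Hydrodynamic equations
proposed by Acheritogaray, Degond, Frouvelle and Liu. It couples a
Fokker-Planck equation for the ions to Faraday's law through quasineutrality.
The resulting electric force loses a full derivative, which is more than the
collisions restore. We first prove that the model is nevertheless well posed in
Sobolev spaces near local Maxwellians, with bounds that are uniform in the
Knudsen and Mach numbers. Then we derive from it both the compressible resistive
and the incompressible viscous resistive Hall-MHD systems. The fluid data may be
arbitrarily large, the limit holds as long as the fluid solution is smooth, and
the error is of the order of the Knudsen number. We also obtain global
solutions and convergence uniformly in time. The main tool is an explicit
bounded multiplier which yields the viscous dissipation at low frequencies and
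half a derivative at high frequencies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Hall Magneto-Hydrodynamic (Hall-MHD) equations describe a plasma at scales
where ions and electrons no longer move together. They are a basic fluid model
for magnetic reconnection. Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL}
constructed global weak solutions of these equations and gave two formal
derivations. One of them starts from a hybrid model with kinetic ions and
massless fluid electrons, of the kind used in space plasma simulations. It rests
on a Maxwellian closure, which was not justified, and the analysis of the
kinetic model was left open. The purpose of this paper is to solve the Cauchy
problem for that model near local Maxwellians and to prove the closure.

In dimensionless variables, the isothermal model of \cite[Section 3]{ADFL} is
written as follows:
\begin{align}
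& m\,\partial_t f+v\cdot\nabla f+\Big[\frac md\,(v-mu)\times B+\frac{m^2}{n}\,J\times B
 -\nabla\ln n\Big]\cdot\nabla_v f \nonumber\\
& \hspace{6.5cm} =\frac n\eps\,\nabla_v\cdot\big((v-mu)f+\nabla_v f\big), \label{eq:kin}\\
& \partial_t B+\nabla\times\Big(B\times u+\frac dn\,J\times B\Big)=\Delta B,
 \qquad \nabla\cdot B=0, \label{eq:far}\\
& n=\int f\,dv,\qquad m\,n\,u=\int vf\,dv,\qquad J=\nabla\times B. \label{eq:mom}
\end{align}
Here $f(t,x,v)$ is the ion distribution function and $B(t,x)$ is the magnetic
field. The velocity $v$ lies in $\mathbb R^3$, the position $x$ lies in the
periodic box $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, and $\nabla=\nabla_x$. The
parameters are the Knudsen number $\eps$, the Mach number $m$ and the Hall
parameter $d$. Throughout the paper,
\begin{equation}
0<\eps\le m\le1,\qquad \sqrt{m\eps}\le d\le 1. \label{eq:par}
\end{equation}
The case $d^2=m\eps$ is the model of \cite{ADFL} with electron-ion collisions
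only. The case $d^2>m\eps$ adds ion-ion collisions, described by the same
operator.

We consider two fluid limits, with Hall parameter $d_0\in[0,1]$. For $m=1$, the
expected limit is the compressible isothermal resistive system
\begin{equation}
\begin{aligned}
&\partial_t n+\nabla\cdot(nu)=0,\qquad
 n(\partial_t u+u\cdot\nabla u)+2\nabla n=J\times B,\\
&\partial_t B+\nabla\times\Big(B\times u+\frac{d_0}{n}J\times B\Big)=\Delta B,
 \qquad\nabla\cdot B=0 .
\end{aligned}
\label{eq:comp}
\end{equation}
For $m=\eps$, it is the incompressible viscous resistive system
\begin{equation}
\begin{aligned}
&\partial_t u+u\cdot\nabla u+\nabla p=J\times B+\tfrac12\Delta u,
 \qquad\nabla\cdot u=0,\\
&\partial_t B+\nabla\times(B\times u+d_0\,J\times B)=\Delta B,
 \qquad\nabla\cdot B=0 .
\end{aligned}
\label{eq:inc}
\end{equation}

Let $\mu(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$. A distribution with $n>0$ can be written
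in a unique way as
\begin{equation}
f=e^{m\rho}\,\mu(w)\,\big(1+m\,g(t,x,w)\big),\qquad w=v-mu,\qquad
\int(1,w)\,g\,\mu\,dw=0. \label{eq:dec}
\end{equation}
Thus $n=e^{m\rho}$, and $g$ measures the distance to the local Maxwellian. Let
$\cN=-\Delta_w+w\cdot\nabla_w$. We denote by $V_s$ the Hilbert space with norm
$|\phi|_s=\|(1+\cN)^{s/2}\phi\|_{L^2(\mu\,dw)}$, and by $\|\cdot\|_{k,s}$ the
norm of $H^k(\mathbb T^3;V_s)$. We fix an integer $N\ge4$ and set
$$[g]_N=\|g\|_{N,0}+\|g\|_{N-1,3}.$$
The class of solutions is specified in Section \ref{sec:existence}. The main
theorem is the following.

\begin{theorem}\label{th:limit}
Let $T,A>0$ and let $(\rho^0,u^0,B^0)\in C([0,T];H^N)$. Assume that either
\begin{itemize}
\item[\rm(C)] $m=1$ and $(e^{\rho^0},u^0,B^0)$ solves \eqref{eq:comp}, or
\item[\rm(I)] $m=\eps$, $\rho^0=0$ and $(u^0,B^0)$ solves \eqref{eq:inc}.
\end{itemize}
There are $\delta,c,C>0$, depending only on $N$, $T$, $A$ and this solution,
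with the following property. Suppose that
$$(\rho,u,B)|_{t=0}=(\rho^0,u^0,B^0)|_{t=0},\quad [g_\ini]_N\le A,\quad
m[g_\ini]_N\le\delta,\quad \eps+|d-d_0|\le\delta .$$
Then \eqref{eq:kin}--\eqref{eq:mom} has a unique solution on $[0,T]$. It is
nonnegative if $f_\ini\ge0$. For $0\le t\le T$, it satisfies
$\|(\rho,u,B)\|_{H^N}+[g]_N\le C$ and
\begin{align}
\|(\rho,u,B)-(\rho^0,u^0,B^0)\|_{L^2}&\le C\,(\eps+|d-d_0|), \label{eq:rate}\\
\|g\|_{N-1,3}&\le C\,\big(\eps+e^{-ct/(m\eps)}\big). \label{eq:layer}
\end{align}
\end{theorem}

The fluid solution is not assumed to be small. The initial distribution need
not be a local Maxwellian, and \eqref{eq:layer} includes the initial layer. In
case (I), the condition $m[g_\ini]_N\le\delta$ holds automatically for small
$\eps$. The next two results are global in time. We write $\bar B$ for the mean
value of $B$, which is conserved.

\begin{theorem}\label{th:global}
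Let $m=\eps\in(0,1]$ and $\bar B\in\mathbb R^3$. There are $\delta,c,C>0$,
depending only on $N$ and $|\bar B|$, with the following property. If the data
have total mass $1$, total momentum $0$, mean field $\bar B$ and
$$I:=\|(\rho_\ini,u_\ini,B_\ini-\bar B)\|_{H^N}+[g_\ini]_N\le\delta,$$
then \eqref{eq:kin}--\eqref{eq:mom} has a unique global solution, and
$\|(\rho,u,B-\bar B)\|_{H^N}+[g]_N\le CIe^{-ct}$.
\end{theorem}

\begin{corollary}\label{cor:global}
In case {\rm(I)} of Theorem \ref{th:limit}, suppose that $N\ge5$, that $u^0$ has
mean zero, and that $(u^0,B^0)$ is global and bounded in $H^N$. If
$\eps+|d-d_0|$ is small enough, the kinetic solution is global (with $N$
replaced by $N-1$). Moreover, $(\rho,u,B)\to(0,u^0,B^0)$ in
$L^\infty((0,\infty);L^2)$ as $\eps+|d-d_0|\to0$.
\end{corollary}

The main difficulty is the force $-\nabla\ln n$, which is one derivative less
regular than $f$. Hypoellipticity restores only $2/3$ of a derivative
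\cite{Bou}, so even local existence at fixed $\eps$ is not given by the usual
energy method. Without collisions and magnetic field, equations with this type
of force are ill posed near unstable profiles \cite{BN,HKN,Bar}. Han-Kwan and
Rousset \cite{HKR} obtained local well-posedness under a Penrose stability
condition, by an averaging estimate which recovers the lost derivative. We use
the same principle: the dangerous term pairs two velocity averages, and each
of them can gain half a derivative. Here this gain must hold in the presence of
a stiff collision operator, uniformly in $\eps$ and $m$, and around a large
fluid flow. We obtain it from one explicit multiplier (Lemma \ref{lem:K}), which
produces the dissipation rate
$$m^{-1}\min(\eps|\xi|^2,|\xi|)$$
at frequency $\xi$. The multiplier is related to Kawashima's compensating
functions \cite{Kaw} and to the commutator approach to averaging lemmas of
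Jabin, Lin and Tadmor \cite{JLT}. The Hermite expansion in the frame of the
fluid goes back to Grad \cite{Grad}, and the flux between Hermite levels is
familiar in plasma physics \cite{ZS}.

To our knowledge, these are the first well-posedness results for
\eqref{eq:kin}--\eqref{eq:mom}, and the first rigorous derivation of Hall-MHD
from a kinetic equation. Jang and Masmoudi \cite{JM} derived the Hall effect
formally from two-species kinetic equations. Ars\'enio and Saint-Raymond
\cite{ASR} studied limits to Navier-Stokes-Maxwell systems whose Ohm law has no
Hall term. Peng, Wang and Xu \cite{PWX} start from a fluid model. Weak
solutions of other hybrid models are studied in \cite{CDPS}, where the Debye
length is positive, and in \cite{CST}, where the kinetic species is coupled to
an incompressible MHD fluid. Fluid limits of nonlinear Fokker-Planck equations
without the singular force are proved in \cite{KMT,CJ}.

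\begin{remark}
Smooth solutions of \eqref{eq:inc} exist locally in time, and globally for
small data \cite{CDL}. Whether they are global for all data is open, and we do
not address this question. Theorem \ref{th:limit} says nothing about times after
a singularity of the fluid solution, or about distributions far from local
Maxwellians.
\end{remark}

The paper is organized as follows. Section \ref{sec:frame} rewrites the model in
the frame of the fluid. Section \ref{sec:linear} constructs the multiplier and
proves the linear estimate. Section \ref{sec:existence} contains the uniform
nonlinear estimates and the proof of Theorem \ref{th:global}. The fluid limits
are proved in Section \ref{sec:limit}, and Section \ref{sec:conclu} concludes.

\section{Scaling and reformulation of the kinetic equations}
\label{sec:frame}

We first explain the parameters. Lengths are measured in units of the size of
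the box, and $v$ in units of the ion thermal speed. The fluid velocity and the
time are measured with the Alfv\'en speed of the unit magnetic field. This unit
is chosen so that the magnetic diffusivity equals $1$. Then $m$ is the ratio of
the Alfv\'en speed to the thermal speed, $d$ is the scaled ion inertial length,
and $\eps$ is the scaled mean free path. In these units, the electron-ion
collision frequency of \cite{ADFL} contributes $m/d^2$ to $1/\eps$. This is the
origin of the condition $d^2\ge m\eps$. In particular, a fluid limit which keeps
the Hall term requires ion-ion collisions. We set
$$\lambda=\frac1{m\eps}\ge1,\qquad\text{so that}\qquad \frac1d\le\sqrt\lambda .$$

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $V_0=L^2(\mu\,dw)$, and
$(\cdot,\cdot)$ that of $L^2(\mathbb T^3;V_0)$. We use the operators
$$a=\nabla_w,\qquad a^*=w-\nabla_w,\qquad \cN=a^*\cdot a,\qquad
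\cL_B=(w\times B)\cdot\nabla_w .$$
The eigenspace of $\cN$ for the eigenvalue $k\in\mathbb N$ is spanned by the
Hermite polynomials of degree $k$, and is called level $k$. The operators $a_j$,
$a_j^*$ and $w_j$ map $V_{s+1}$ to $V_s$. The operator $\cL_B$ generates a
rotation: it is skew-adjoint, commutes with $\cN$ and maps $V_{s+2}$ to $V_s$.
Let $\Pi$ be the projection onto the levels $k\ge2$. We set
$$W\phi=\phi+\langle\phi,1\rangle,\qquad h=\rho+u\cdot w+g,\qquad
\sigma_{ij}=\langle h,w_iw_j-\delta_{ij}\rangle=\langle g,w_iw_j\rangle .$$
Then $g=\Pi h$, and $h$ determines $f$. Repeated indices are summed.

\begin{lemma}\label{lem:frame}
Equation \eqref{eq:kin} is equivalent to
\begin{equation}
\partial_t h+u\cdot\nabla h+\frac1m\,w\cdot\nabla Wh+\lambda n\,\cN g+\frac1d\cL_Bg
=\frac1n(J\times B)\cdot w+R, \label{eq:h}
\end{equation}
where
$R=\nabla\rho\cdot(m\,\sigma a^*g-ag)+(\nabla\cdot\sigma)\cdot a^*g-\partial_iu_j\,a_j^*w_i\,g$.
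\end{lemma}

\noindent{\bf Proof.} Let $D_t=\partial_t+u\cdot\nabla$. The first two moments of
\eqref{eq:kin} are
\begin{equation}
D_t\rho+\frac1m\nabla\cdot u=0,\qquad
D_tu+\frac2m\nabla\rho+\frac1{mn}\nabla\cdot(n\sigma)=\frac1nJ\times B. \label{eq:fluid}
\end{equation}
We change variables from $v$ to $w=v-mu$. This adds
$-m^2D_tu-m\,w\cdot\nabla u$ to the force. By \eqref{eq:fluid}, the total force
becomes
$$\frac md\,w\times B+m\nabla\rho+m\nabla\cdot\sigma+m^2\sigma\nabla\rho-m\,w\cdot\nabla u .$$
Write $f=n\mu\varphi$ with $\varphi=1+mg$. We use
$\nabla_w(\mu\varphi)=-\mu\,a^*\varphi$, $D_t\ln n=-\nabla\cdot u$ and
$w_ia_j^*-\delta_{ij}=a_j^*w_i$. After division by $mn\mu$, we find
\begin{equation}
D_t\varphi+\frac1mw\cdot\nabla\varphi+\nabla\rho\cdot a\varphi
-(\nabla\cdot\sigma+m\sigma\nabla\rho)\cdot a^*\varphi
+\partial_iu_j\,a_j^*w_i\varphi+\frac1d\cL_B\varphi+\lambda n\cN\varphi=0. \label{eq:phi}
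\end{equation}
We divide \eqref{eq:phi} by $m$, and add the first equation of \eqref{eq:fluid}
and $w$ times the second. The terms $m^{-1}(\nabla\cdot\sigma)\cdot w$ and
$\sigma\nabla\rho\cdot w$ cancel. The other terms with the factor $1/m$ add up to
$m^{-1}w\cdot\nabla(h+\rho)$, and we get \eqref{eq:h}. Conversely, the
components of \eqref{eq:h} on levels $0$ and $1$ are \eqref{eq:fluid}, and the
computation can be reversed. \endproof

The loss of derivative is now confined to $R$, which vanishes with $g$. Let
$y_\ell$ denote the components of $(\rho,u,\sigma)$. Each $y_\ell$ is the scalar
product of $h$ with a fixed polynomial, and
\begin{equation}
R=\partial_iy_\ell\;G_{i\ell}. \label{eq:R}
\end{equation}
Each $G_{i\ell}$ is a polynomial of degree at most $2$ in $(a,a^*)$ applied to
$g$, plus possibly a component of $m\sigma a^*g$. If $m\|g\|_{N-1,3}\le1$, the
product rules in Sobolev spaces give
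\begin{equation}
\|G\|_{3,1}\le C\|g\|_{3,3},\qquad \|G\|_{N-1,2}\le C\|g\|_{N-1,4},\qquad
\|G\|_{N,-1}\le C\|g\|_{N,1}. \label{eq:G}
\end{equation}
We will also need the projection of \eqref{eq:h} by $\Pi$:
\begin{equation}
D_tg+\frac1m\Pi(w\cdot\nabla g)+\frac1m\partial_iu_j\,(w_iw_j-\delta_{ij})
+\lambda n\cN g+\frac1d\cL_Bg=\Pi R. \label{eq:g}
\end{equation}

\section{A smoothing estimate for the linearized problem}
\label{sec:linear}

For a unit vector $e$, we define on complex-valued functions of $w$
$$\cN_e=(e\cdot a^*)(e\cdot a),\qquad
A_e=\big(1+\sqrt{1+\cN_e}\,\big)^{-1}\,e\cdot a,\qquad K_e=\frac i2\,(A_e-A_e^*).$$

\begin{lemma}\label{lem:K}
The operator $K_e$ is self-adjoint on $V_0$, with norm at most $1$. It is
bounded on each $V_s$, uniformly in $e$. The map $e\mapsto K_e$ is Lipschitz with
values in the bounded operators from $V_1$ to $V_{-1}$. For all $\phi\in V_1$,
\begin{equation}
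2\Rea\big\langle -i\,(e\cdot w)\,W\phi,\;K_e\phi\big\rangle\ \ge\ \frac1{25}\,|\phi|_{-1}^2 .
\label{eq:pos}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Set $s_j=\sqrt{j+1}$, $\theta_j=1/(1+s_j)$ and
$c_j=s_j\theta_j$. The sequence $c_j$ is increasing and less than $1$. We expand
$\phi$ in the orthonormal Hermite polynomials of the variable $e\cdot w$, with
coefficients $\phi_j$. Then $(A_e\phi)_j=c_j\phi_{j+1}$. So $A_e$ has norm at most
$1$ and lowers the level by one, which gives the bounds on $V_s$. Rotating $e$
conjugates $K_e$ by a rotation of $w$. The generators of these rotations map
$V_1$ to $V_{-1}$, and $K_e$ is bounded on both spaces. This gives the Lipschitz
property.

By density, it is enough to prove \eqref{eq:pos} for polynomials. We also expand
in the Hermite polynomials of the two transverse variables. All the operators
preserve the transverse index, so we may fix it, and the $\phi_j$ are then
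numbers. We have $(W\phi)_j=\gamma_j\phi_j$, where $\gamma_j=1$ for $j\ge1$ and
$\gamma_0\in\{1,2\}$. With $x_j=i^j\phi_j$,
$$\langle K_e\phi,\phi\rangle=\sum_{j\ge0}c_j\Rea\,x_j\bar x_{j+1}.$$
The left-hand side of \eqref{eq:pos} is the derivative of this quantity in the
direction $\dot\phi=-i(e\cdot w)W\phi$, that is,
$\dot x_j=s_{j-1}\gamma_{j-1}x_{j-1}-s_jx_{j+1}$, with $s_{-1}=0$. It therefore
equals
$$\sum_{j\ge0}p_j|x_j|^2+\sum_{j\ge0}q_j\Rea\,x_j\bar x_{j+2},\quad
p_j=\gamma_jc_js_j-c_{j-1}s_{j-1},\quad q_j=\gamma_jc_{j+1}s_j-c_js_{j+1}.$$
We have $\theta_j-\theta_{j+1}=\theta_j\theta_{j+1}/(s_j+s_{j+1})$. Hence, for
$j\ge1$,
\begin{align*}
p_j&=\theta_j-j(\theta_{j-1}-\theta_j)\ge\theta_j\big(1-\tfrac12c_{j-1}\big)
 \ge\theta_j^2\big(1+\tfrac12s_j\big),\\
|q_j|&=s_js_{j+1}(\theta_j-\theta_{j+1})\le\tfrac12c_{j+1}\theta_j
 \le\tfrac12s_{j+2}\,\theta_j\theta_{j+2}.
\end{align*}
Since $s_{j+2}\le s_j+1$, it follows that
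$$|q_jx_jx_{j+2}|\le\tfrac14(s_j+1)\theta_j^2|x_j|^2+\tfrac14s_{j+2}\theta_{j+2}^2|x_{j+2}|^2,
\qquad j\ge1 .$$
For $j=0$, we have $p_0=\gamma_0/2\ge1/2$ and
$|q_0|=|\gamma_0(2-\sqrt2)-1/\sqrt2|<1/2$. So
$$|q_0x_0x_2|\le\tfrac7{16}|x_0|^2+\tfrac17|x_2|^2 .$$
After these subtractions, the coefficient of $|x_j|^2$ is at least
$$\frac1{16}\quad(j=0),\qquad
\frac{3+s_2}{4}\,\theta_2^2-\frac17>\frac1{75}\quad(j=2),\qquad
\frac34\theta_j^2\ge\frac3{16(j+1)}\quad(j\ne0,2).$$
In all cases, it is at least $1/(25(j+1))$. Since $j$ is at most the total
level, \eqref{eq:pos} follows. \endproof

For $\xi\in2\pi\mathbb Z^3$, we define
$$\chi(\xi)=\min(\eps|\xi|,1),\qquad \omega(\xi)=\big(\chi(\xi)|\xi|\big)^{1/2},\qquad
\cK(\xi)=\chi(\xi)K_{\xi/|\xi|},\qquad\cK(0)=0 .$$
The same letters denote the corresponding Fourier multipliers. Since
$K_{-e}=-K_e=\overline{K_e}$, the operator $\cK$ preserves real functions.

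We consider the following linear system for $(\phi,b)$, with $\nabla\cdot b=0$,
$j=\nabla\times b$ and $n=e^{m\rho}$:
\begin{equation}
\begin{aligned}
&\partial_t\phi+u\cdot\nabla\phi+\frac1mw\cdot\nabla W\phi+\lambda n\cN\Pi\phi
 +\frac1d\cL_B\Pi\phi-(j\times\bar B)\cdot w=F,\\
&\partial_tb+\nabla\times\Big(\bar B\times\langle\phi,w\rangle+\frac dn\,j\times B\Big)
 -\Delta b=\nabla\times\Phi .
\end{aligned}
\label{eq:lin}
\end{equation}
Given $\kappa\in(0,1/2]$, we set $\psi=(W-\kappa\cK)\phi$ and
$$E(\phi,b)=(\psi,\phi)+\|b\|_{L^2}^2,\qquad
D(\phi,b)=\lambda\|\Pi\phi\|_{0,1}^2+\frac1m\|\omega\phi\|_{0,-1}^2+\|\nabla b\|_{L^2}^2 .$$
The energy $E$ is equivalent to $\|\phi\|_{0,0}^2+\|b\|_{L^2}^2$. We have
$\lambda\chi^2\le\omega^2/m$, and all the norms $|\cdot|_s$ are equivalent on the
levels $0$ and $1$. Therefore
\begin{equation}
\lambda\|\cK\phi\|_{0,1}^2\le C\Big(\lambda\|\Pi\phi\|_{0,1}^2+\frac1m\|\omega\phi\|_{0,-1}^2\Big).
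\label{eq:Kphi}
\end{equation}
Consequently,
\begin{equation}
\begin{aligned}
&\|\psi\|_{0,0}\le C\|\phi\|_{0,0},\qquad
\|\psi\|_{0,1}\le C(\|\phi\|_{0,0}+\|\Pi\phi\|_{0,1}),\\
&\lambda\|\Pi\psi\|_{0,1}^2+\frac1m\|\omega\psi\|_{0,-1}^2\le CD .
\end{aligned}
\label{eq:psi}
\end{equation}

\begin{lemma}\label{lem:lin}
Assume that $|\bar B|+\|(\rho,u,B-\bar B)\|_{H^3}\le M$. There are
$\kappa,c,C>0$, depending only on $M$, such that the solutions of \eqref{eq:lin}
which are smooth in $x$, with $\phi\in L^2_t(V_1)$, satisfy
$$\frac{dE}{dt}+cD\le2(F,\psi)+C\|\Phi\|_{L^2}^2+C\|u\|_{H^3}\|\phi\|_{0,1}^2 .$$
\end{lemma}

\noindent{\bf Proof.} The density $n$ is bounded above and below in terms of
$M$. Set $D_1=\lambda\|\Pi\phi\|_{0,1}^2+\|\nabla b\|_{L^2}^2$ and
$D_2=m^{-1}\|\omega\phi\|_{0,-1}^2$. We first test \eqref{eq:lin} with
$(W\phi,b)$. The terms $w\cdot\nabla W\phi$ and $\cL_B\Pi\phi$ and the Hall term
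do not contribute. The two terms containing $\bar B$ cancel. This gives
\begin{equation}
\frac d{dt}\big((W\phi,\phi)+\|b\|_{L^2}^2\big)+cD_1
\le2(F,W\phi)+C\|\Phi\|_{L^2}^2+C\|\nabla u\|_{L^\infty}\|\phi\|_{0,0}^2. \label{eq:e1}
\end{equation}

Next we test the first equation with $-2\cK\phi$. By Lemma \ref{lem:K}, applied
to each Fourier mode, the term $m^{-1}w\cdot\nabla W\phi$ contributes at least
$D_2/25$ to the left-hand side. Since $1/d\le\lambda$, the collision term and the
two magnetic terms are bounded by
$$C\big(\lambda\|\Pi\phi\|_{0,1}+\|\nabla b\|_{L^2}\big)\|\cK\phi\|_{0,1}
\le C\sqrt{D_1(D_1+D_2)}\le\frac1{50}D_2+CD_1,$$
where we used \eqref{eq:Kphi}.

It remains to estimate the transport term. The operator
$\mathcal T=u\cdot\nabla+\frac12\nabla\cdot u$ is skew-adjoint, so
$2(\mathcal T\phi,\cK\phi)=([\cK,\mathcal T]\phi,\phi)$. In Fourier variables,
this commutator has the kernel
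$$\frac i2\,\hat u(\xi-\zeta)\cdot(\xi+\zeta)\,\big(\cK(\xi)-\cK(\zeta)\big).$$
By Lemma \ref{lem:K} and the definition of $\chi$, we have
$(|\xi|+|\zeta|)\,\|\cK(\xi)-\cK(\zeta)\|_{V_1\to V_{-1}}\le C|\xi-\zeta|$,
uniformly in $\eps$. Also, $\sum|\xi||\hat u(\xi)|\le C\|u\|_{H^3}$. Young's
inequality for convolutions bounds the transport term by
$C\|u\|_{H^3}\|\phi\|_{0,1}^2$. Thus
\begin{equation}
-\frac d{dt}(\cK\phi,\phi)+\frac1{50}D_2\le-2(F,\cK\phi)+CD_1+C\|u\|_{H^3}\|\phi\|_{0,1}^2.
\label{eq:e2}
\end{equation}
We add $\kappa$ times \eqref{eq:e2} to \eqref{eq:e1}, with $\kappa$ small.
\endproof

The next lemma shows that $D$ controls a source which loses one derivative.

\begin{lemma}\label{lem:loss}
Let $y=\langle\phi,P\rangle$, where $P$ is a fixed polynomial in $w$. For any
function $G(x,w)$,
$$|(\partial_iy\;G,\psi)|\le C\|G\|_{3,1}\Big(mD+\sqrt{m/\eps}\;D^{1/2}\,\|\phi\|_{0,0}\Big).$$
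\end{lemma}

\noindent{\bf Proof.} We have
$|\xi|=\omega(\xi)\max(\eps^{-1/2},|\xi|^{1/2})$ and
$|\zeta|^{1/2}\le\omega(\zeta)+\eps^{-1/2}$. Since $\eps\le1$, this implies
$$|\xi|\le C\,\omega(\xi)\,\big(\omega(\zeta)+\eps^{-1/2}\big)\,(1+|\zeta-\xi|)^{1/2}.$$
The left-hand side of the lemma is at most
$\sum_{\xi,\zeta}|\xi|\,|\hat y(\xi)|\,|\hat G(\zeta-\xi)|_1\,|\hat\psi(\zeta)|_{-1}$.
Moreover, $\sum(1+|\xi|)^{1/2}|\hat G(\xi)|_1\le C\|G\|_{3,1}$. So this sum is
bounded by
$$C\|G\|_{3,1}\,\|\omega y\|_{L^2}\big(\|\omega\psi\|_{0,-1}+\eps^{-1/2}\|\psi\|_{0,0}\big).$$
We conclude with $\|\omega y\|_{L^2}^2\le C\|\omega\phi\|_{0,-1}^2\le CmD$ and
\eqref{eq:psi}. \endproof

\section{Existence results for the kinetic formulation}
\label{sec:existence}

We use the quantities
\begin{align*}
&X=\|(\rho,u,B-\bar B)\|_{H^3},&&Y=\|h\|_{N,0}+\|B-\bar B\|_{H^N},\\
&Z=\|g\|_{N-1,3},&&\Gamma=\|g\|_{N,1},\\
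&\cE=\sum_{|\alpha|\le N}E\big(\partial^\alpha h,\partial^\alpha(B-\bar B)\big),
&&\cD=\sum_{|\alpha|\le N}D\big(\partial^\alpha h,\partial^\alpha(B-\bar B)\big).
\end{align*}
Then $\cE$ is equivalent to $Y^2$, $X\le CY$ and $\lambda\Gamma^2\le C\cD$. By a
\emph{solution}, we mean a solution of \eqref{eq:h}, \eqref{eq:far} such that
$(\rho,u,B)$ is continuous in $H^N$, $g$ is continuous for the norm
$[\,\cdot\,]_N$, and $\cD+\|g\|_{N-1,4}^2$ is locally integrable in time.

We recall the commutator estimate, for $|\alpha|\le N$:
\begin{equation}
\|[\partial^\alpha,p]\,q\|_{L^2}\le C\big(\|\nabla p\|_{L^\infty}\|q\|_{H^{N-1}}
+\|\nabla p\|_{H^{N-1}}\|q\|_{L^\infty}\big)\le C\|\nabla p\|_{H^{N-1}}\|q\|_{H^{N-1}}.
\label{eq:moser}
\end{equation}
It also holds when one factor takes its values in a Hilbert space.

\begin{proposition}\label{prop:apriori}
Let $M,L\ge1$. There is $\delta_0=\delta_0(M,L)\in(0,1]$ with the following
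property. As long as a solution satisfies
\begin{equation}
|\bar B|+X\le M,\qquad Y\le L,\qquad mZ+\lambda^{-1/2}Y\le\delta_0, \label{eq:H}
\end{equation}
we have
\begin{align}
\frac{d\cE}{dt}+c\,\cD&\le C\Big(X+Z+\frac m\eps Z^2+\frac{Y^2}\lambda\Big)Y^2, \label{eq:top}\\
\frac{d\cZ}{dt}+c_L\lambda\|g\|_{N-1,4}^2&\le C_L\frac\eps m\,(Y^2+\Gamma^2), \label{eq:weight}
\end{align}
where $\cZ$ is a functional with $c_LZ^2\le\cZ\le C_LZ^2$. The constants $c,C$
depend only on $N,M$. The constants $c_L,C_L$ depend only on $N,M,L$.
\end{proposition}

\noindent{\bf Proof.} We compute as if the solution were smooth in $x$, and
justify this at the end. Let $\beta=B/n-\bar B$. By the composition estimates,
$$\|\nabla n\|_{H^{N-1}}\le CmY,\qquad\|\beta\|_{H^3}\le CX,\qquad\|\beta\|_{H^N}\le CY .$$

\medskip\noindent{\em 1. Proof of \eqref{eq:top}.} For $|\alpha|\le N$, the pair
$(\phi,b)=\partial^\alpha(h,B-\bar B)$ solves \eqref{eq:lin} with
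\begin{align*}
F={}&-[\partial^\alpha,u]\cdot\nabla h-\lambda[\partial^\alpha,n]\cN g
 -\frac1d[\partial^\alpha,\cL_B]g+\partial^\alpha(J\times\beta)\cdot w\\
&+[\partial^\alpha,G_{i\ell}]\,\partial_iy_\ell+(\partial_i\partial^\alpha y_\ell)\,G_{i\ell}
 \;=:\;F_1+\dots+F_6,\\
\Phi={}&-\partial^\alpha\big((B-\bar B)\times u\big)
 -d\,\big(\partial^\alpha(J\times\beta)-\partial^\alpha J\times\beta\big).
\end{align*}
We estimate these terms with \eqref{eq:moser} and \eqref{eq:psi}. First,
$\|\Phi\|_{L^2}\le CXY$. Since $\|h\|_{3,0}\le C(X+Z)$,
$$|(F_1,\psi)|\le C(X+Z)Y^2 .$$
The terms $F_2$ and $F_3$ lie in the range of $\Pi$. Their norms
$\|\cdot\|_{0,-1}$ are at most $C\lambda mYZ$ and $C\sqrt\lambda\,YZ$. Since
$m\sqrt\lambda=\sqrt{m/\eps}\ge1$,
$$|(F_2+F_3,\psi)|\le\|F_2+F_3\|_{0,-1}\|\Pi\psi\|_{0,1}\le C\sqrt{m/\eps}\;ZY\cD^{1/2}.$$
We have $\|J\|_{H^N}\le C\cD^{1/2}$ and $\|J\|_{L^\infty}\le CX$, so
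$$|(F_4,\psi)|\le CX(\cD^{1/2}+Y)Y .$$
By \eqref{eq:G}, $\|F_5\|_{0,-1}\le CY\Gamma$, and therefore
$$|(F_5,\psi)|\le CY\Gamma(Y+\Gamma)\le C\lambda^{-1/2}Y^2\cD^{1/2}+C\lambda^{-1}Y\cD .$$
The term $F_6$ is the one that loses a derivative. Lemma \ref{lem:loss} and
\eqref{eq:G} give
$$|(F_6,\psi)|\le CmZ\,\cD+C\sqrt{m/\eps}\;ZY\cD^{1/2}.$$
Finally, the last term in Lemma \ref{lem:lin} is at most
$CX(Y^2+\Gamma^2)\le CXY^2+C\lambda^{-1}Y\cD$.

We sum over $\alpha$. The terms proportional to $\cD$ are at most
$C\delta_0\cD$, and are absorbed if $\delta_0$ is small. We apply Young's
inequality to the terms containing $\cD^{1/2}$, and use $X^2\le MX$. This proves
\eqref{eq:top}.

\medskip\noindent{\em 2. Proof of \eqref{eq:weight}.} Set $Z_1=\|g\|_{N-1,4}$ and
$Q=(1+\cN)^3$. We apply $\partial^\alpha$ to \eqref{eq:g}, with $|\alpha|\le N-1$,
and test with $Qg_\alpha$, where $g_\alpha=\partial^\alpha g$. The principal
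collision term is at least $c\lambda\|g_\alpha\|_{0,4}^2$. Its commutator vanishes
for $\alpha=0$. Otherwise, by interpolation, it is at most
$$C_L\lambda\|g\|_{N-2,4}Z_1\le\tau\lambda Z_1^2+C_{L,\tau}\lambda\|g\|_{0,4}^2
\qquad\text{for any }\tau>0 .$$
The commutator $[Q,w_i]$ maps $V_1$ to $V_{-4}$, so
$$|(w\cdot\nabla g_\alpha,Qg_\alpha)|=\tfrac12|([Q,w_i]\partial_ig_\alpha,g_\alpha)|\le C\Gamma Z_1 .$$
Hence the two terms of \eqref{eq:g} with the factor $1/m$ contribute at most
$$\frac Cm(\Gamma+Y)Z_1\le\tau\lambda Z_1^2+C_\tau\frac\eps m(\Gamma^2+Y^2).$$
The terms $u\cdot\nabla g$ and $\Pi R$ contribute at most $CYZ_1^2$, by
\eqref{eq:G}. The term $d^{-1}\cL_Bg$ contributes only through its commutator,
which is at most $C\sqrt\lambda\,YZ_1^2$. These three contributions are bounded by
$C\delta_0\lambda Z_1^2$. We set
$$\cZ=\sum_{|\alpha|\le N-1}\|g_\alpha\|_{0,3}^2+A_L\|g\|_{0,3}^2 .$$
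We choose $\tau$ small in the commutator bound, and then $A_L$ large enough to
absorb $\lambda\|g\|_{0,4}^2$. The remaining terms in $\lambda Z_1^2$ are absorbed
by taking the second $\tau$, and $\delta_0$, small in terms of $A_L$. This
proves \eqref{eq:weight}.

\medskip\noindent{\em 3. Justification.} We apply a mollifier in $x$ to the
differentiated equations before testing. It commutes with $\cK$ and with all the
operators in $w$. Its commutators with $u\cdot\nabla$ tend to zero by the
Friedrichs lemma. Its commutators with the bounded coefficients $n$, $B$ and
$B/n$ tend to zero because $\cD+Z_1^2$ is integrable. The bounds on the source
terms are unchanged. We thus obtain \eqref{eq:top} and \eqref{eq:weight} in
integrated form. \endproof

Let $\Theta(t)^2=\sup_{[0,t]}Y^2+\int_0^t\cD\,ds$. We integrate
\eqref{eq:weight}, using $\eps/(m\lambda)=\eps^2$ and
$\Gamma^2\le C\cD/\lambda$. After a change of the constants, we get
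\begin{equation}
Z(t)\le C_L\big(Z(0)e^{-c_L\lambda t}+\eps\,\Theta(t)\big). \label{eq:Z}
\end{equation}

\begin{proposition}\label{prop:local}
There are $C_0=C_0(M)\ge2$ and $\delta_1=\delta_1(M,L)>0$ with the following
property. If the data satisfy
$$|\bar B|+X\le M-1,\qquad C_0Y\le L,\qquad mZ+\lambda^{-1/2}Y\le\delta_1,$$
then there is a unique solution on a time interval which depends only on $M$,
$L$ and the parameters. It satisfies \eqref{eq:H}, and $f\ge0$ if $f_\ini\ge0$.
\end{proposition}

\noindent{\bf Proof.} {\em 1. Existence.} We project \eqref{eq:h} and
\eqref{eq:far} onto the Fourier modes $|\xi|\le\Xi$. This projection commutes with
$\partial^\alpha$, $\cK$ and $Q$, so Proposition \ref{prop:apriori} holds for the
projected system.

The projected system has a local solution from any state which satisfies
\eqref{eq:H} strictly, with a small multiple of $\delta_0$ in place of $\delta_0$.
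To see this, we also truncate to the levels at most $k$, which gives ordinary
differential equations. This truncation commutes with $Q$, so it preserves
\eqref{eq:weight}. For fixed $\Xi$, we have $\Gamma\le C_\Xi Z$, and $(\rho,u,B)$
lies in a fixed finite-dimensional space. So $g$ is bounded in
$L^\infty_t(V_3)\cap L^2_t(V_4)$ for a time independent of $k$. We let
$k\to\infty$ by the Aubin-Lions lemma.

We now bound the projected solutions independently of $\Xi$. Under
\eqref{eq:H}, the right-hand side of \eqref{eq:top} is at most $C_*\cE$, where
$C_*$ depends on $M$, $L$ and the parameters. Hence $\Theta\le C(M)Y(0)$ for a short
time. Since $m\eps\le\lambda^{-1/2}$, \eqref{eq:Z} gives
$mZ+\lambda^{-1/2}Y\le C_L\delta_1$. The time derivative of $(\rho,u,B)$ is
bounded in $L^2$. By interpolation, $X$ increases by at most $1/2$ in a short
time. So, if $C_0$ is large and $\delta_1$ is small, the projected solutions can be
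continued, and satisfy \eqref{eq:H}, on an interval independent of $\Xi$.

By the Aubin-Lions lemma, a subsequence converges in $C_t(H^{N-1}(V_0))$ and $B$
converges in $C_t(H^{N-1})$. This is enough to pass to the limit in the
equations. The bounds on $Y$, $Z$ and $\int(\cD+Z_1^2)\,dt$ pass to the limit by
lower semicontinuity. Step 3 of the previous proof, applied to the difference of
two mollifications, shows that the mollifications converge uniformly in time in
the top norms. The limit is therefore continuous in time.

\medskip\noindent{\em 2. Uniqueness.} Let $(h',B')$ be another solution with the
same data, and let $\sharp$ denote differences. By continuity, we may assume that
both solutions satisfy \eqref{eq:H}. The pair $(h^\sharp,B^\sharp)$ solves
\eqref{eq:lin} with
\begin{align*}
F&=-u^\sharp\cdot\nabla h'-\lambda n^\sharp\cN g'-\frac1d\cL_{B^\sharp}g'
 +(J^\sharp\times\beta+J'\times\beta^\sharp)\cdot w
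 +\partial_iy'_\ell\,G^\sharp_{i\ell}+\partial_iy^\sharp_\ell\,G_{i\ell},\\
\Phi&=-(B-\bar B)\times u^\sharp-B^\sharp\times u'-d\,J'\times\beta^\sharp .
\end{align*}
The last term of $F$ is estimated by Lemma \ref{lem:loss}, like $F_6$. The
previous one is estimated like $F_5$, since
$\|G^\sharp\|_{0,-1}\le C\|g^\sharp\|_{0,1}$. The other terms contribute at most
$C_*(E+\sqrt{ED})$. Lemma \ref{lem:lin} gives $dE/dt\le C_*E$, and so $E=0$.

\medskip\noindent{\em 3. Positivity.} We test \eqref{eq:phi} with
$\varphi_-=\min(\varphi,0)$. The term containing $\nabla u$ is at most
$CY\|\varphi_-\|_{0,1}^2$. Since $Y\le\delta_0\lambda$, its gradient part is absorbed
by the collision term. The other terms vanish or are of lower order. Gronwall's
lemma shows that $\varphi_-$ stays zero. \endproof

\noindent{\bf Proof of Theorem \ref{th:global}.} We take $M=|\bar B|+2$ and $L=1$,
and consider the solution as long as $Y+Z$ is smaller than a small constant.
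Since $m=\eps\le1$, we have $\omega(\xi)^2/m\ge1$ for $\xi\ne0$. So $\cD$
controls $g$, $B-\bar B$ and the nonzero Fourier modes of $(\rho,u)$. By
\eqref{eq:fluid}, the identities $\int e^{m\rho}dx=1$ and
$\int e^{m\rho}u\,dx=0$ hold for all times. They imply
$|\int\rho\,dx|+|\int u\,dx|\le CY^2$. Hence $Y^2\le C\cD+CY^4$, and so
$Y^2\le C\cD$.

The right-hand side of \eqref{eq:top} is then at most $C(Y+Z)\cD$, and is
absorbed. The right-hand side of \eqref{eq:weight} is at most $C\cD$. For a small
fixed $\vartheta>0$, we deduce that
$$\frac d{dt}(\cE+\vartheta\cZ)+c\,(\cE+\vartheta\cZ)\le0 .$$
Thus $Y+Z\le CIe^{-ct}$. If $\delta$ is small, the solution stays small, and
Proposition \ref{prop:local} continues it for all times. \endproof

\section{Derivation of the Hall-MHD equations from the kinetic equations}
\label{sec:limit}

We compare the moments of the kinetic solution with the fluid solution. Both
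will solve the following system, with $\nu\in\{0,1/2\}$ and small remainders:
\begin{equation}
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho+\frac1m\nabla\cdot u=r_1,\\
&\partial_tu+u\cdot\nabla u+\frac2m\nabla\rho-\nu(\Delta u+\nabla\nabla\cdot u)
 -e^{-m\rho}J\times B=r_2,\\
&\partial_tB+\nabla\times\big(B\times u+d\,e^{-m\rho}J\times B\big)-\Delta B=\nabla\times r_3,
 \qquad\nabla\cdot B=0 .
\end{aligned}
\label{eq:approx}
\end{equation}
We write $|||r|||=\|(r_1,r_2)\|_{L^1_tL^2_x}+\|r_3\|_{L^2_tL^2_x}$.

\begin{lemma}\label{lem:stab}
Let $U=(\rho,u,B)$ and $U'$ solve \eqref{eq:approx} on a subinterval $[0,T_*]$ of
$[0,T]$, with remainders $r$ and $r'$. If both are bounded in $L^\infty_tH^3_x$,
then
$$\sup_{[0,T_*]}\|U-U'\|_{L^2}\le C\big(\|U(0)-U'(0)\|_{L^2}+|||r|||+|||r'|||\big),$$
where $C$ depends only on $T$ and on these bounds.
\end{lemma}

\noindent{\bf Proof.} We test the equations for the difference with
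$(2\rho^\sharp,u^\sharp,B^\sharp)$. The terms with the factor $1/m$ cancel, and the
viscous term has the right sign. The Hall term $d\,e^{-m\rho}J^\sharp\times B$ is
orthogonal to $J^\sharp$. The other nonlinear terms are bounded by
$C\|U^\sharp\|_{L^2}(\|U^\sharp\|_{L^2}+\|J^\sharp\|_{L^2})$. We absorb
$\|J^\sharp\|_{L^2}$ in the resistive term and apply Gronwall's lemma. \endproof

\noindent{\bf Proof of Theorem \ref{th:limit}.} {\em 1. Uniform bounds.} We fix
$$M=3+|\bar B|+\sup_{[0,T]}\|(\rho^0,u^0,B^0-\bar B)\|_{H^3}.$$
For a constant $L$ to be chosen, let $[0,T_*)\subset[0,T]$ be the largest interval
on which the solution exists, satisfies \eqref{eq:H}, and satisfies
\begin{equation}
\int_0^t\Big(Z+\frac m\eps Z^2\Big)ds\le1 . \label{eq:boot}
\end{equation}
On this interval, $X\le M$ and $Y^2/\lambda\le1$. By \eqref{eq:top} and Gronwall's
lemma, $\Theta\le L_0$. The constant $L_0\ge1$ depends on $M$, $T$, $A$ and the
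fluid data, but not on $L$, because the constants in \eqref{eq:top} do not depend
on $L$. We now fix $L=C_0L_0$. For small $\delta$, Proposition \ref{prop:local}
shows that $T_*>0$. From now on, the constants may depend on $L$.

By \eqref{eq:Z}, we have $Z\le C(Z(0)e^{-c\lambda t}+\eps)$, which is
\eqref{eq:layer}. It follows that
\begin{equation}
\int_0^{T_*}Z\,dt\le C\eps,\qquad
\int_0^{T_*}\frac m\eps Z^2dt\le C\big(m^2Z(0)^2+m\eps\big),\qquad
mZ\le C\big(mZ(0)+\eps\big). \label{eq:small}
\end{equation}
Also, $\lambda^{-1/2}Y\le L\sqrt\eps$. All these quantities are small with $\delta$.

\medskip\noindent{\em 2. The compressible case.} Here $m=1$, and we take $\nu=0$.
By \eqref{eq:fluid}, $(\rho,u,B)$ solves \eqref{eq:approx} with $r_1=0$, $r_3=0$
and $r_2=-n^{-1}\nabla\cdot(n\sigma)$. Since $\|r_2\|_{L^2}\le CZ$,
\eqref{eq:small} gives $|||r|||\le C\eps$. The fluid solution solves
\eqref{eq:approx} with $|||r'|||\le C|d-d_0|$. Lemma \ref{lem:stab} gives
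\eqref{eq:rate} on $[0,T_*)$.

\medskip\noindent{\em 3. The incompressible case.} Here $m=\eps$, and we take
$\nu=1/2$. We take the scalar product of \eqref{eq:g} with $w_iw_j$. Since
$\lambda=\eps^{-2}$, this gives
\begin{equation}
n\sigma=-\frac\eps2\big(\nabla u+(\nabla u)^T\big)-\frac{\eps^2}2\partial_t\sigma+s .
\label{eq:CE}
\end{equation}
The remainder $s$ is $\eps^2/2$ times the second moments of
$$\Pi R-u\cdot\nabla g-\eps^{-1}\Pi(w\cdot\nabla g)-d^{-1}\cL_Bg .$$
Since $1/d\le1/\eps$, we have $\|s\|_{H^1}\le C\eps Z$. Moreover,
$|n^{-1}-1|\le C\eps$. Therefore
$$\frac1{\eps n}\nabla\cdot(n\sigma)=-\frac12(\Delta u+\nabla\nabla\cdot u)
-\frac\eps2\partial_t\nabla\cdot\sigma+O_{L^2}(Z).$$
We remove the time derivative by setting
$\tilde u=u-\frac\eps2\nabla\cdot\sigma$. This field is bounded in $H^3$, and
$\|\tilde u-u\|_{H^2}\le C\eps Z$. By \eqref{eq:fluid} and \eqref{eq:far},
$(\rho,\tilde u,B)$ solves \eqref{eq:approx} with
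$$\|(r_1,r_2)\|_{L^2}\le CZ,\qquad\|r_3\|_{L^2}\le C\eps Z .$$
So $|||r|||\le C\eps$ by \eqref{eq:small}.

On the fluid side, let $p^0$ be the pressure with mean zero. It belongs to
$C_tH^N\cap C^1_tH^{N-2}$. The triple $(\eps p^0/2,u^0,B^0)$ solves
\eqref{eq:approx} with $|||r'|||\le C(\eps+|d-d_0|)$. The two initial data differ
by $O(\eps)$ in $L^2$. Lemma \ref{lem:stab} again gives \eqref{eq:rate} on
$[0,T_*)$.

\medskip\noindent{\em 4. Continuation.} We interpolate \eqref{eq:rate} with the
bound in $H^N$. Since $N\ge4$,
$$\|(\rho,u,B)-(\rho^0,u^0,B^0)\|_{H^3}\le C\delta^{1-3/N}.$$
Together with \eqref{eq:small}, this shows that for small $\delta$, on $[0,T_*)$,
$$|\bar B|+X\le M-1,\qquad C_0Y\le L,\qquad mZ+\lambda^{-1/2}Y\le\delta_1,$$
and that the integral in \eqref{eq:boot} is at most $1/2$. Proposition
\ref{prop:local} continues the solution beyond $T_*$, within \eqref{eq:H}. Hence
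$T_*=T$. Uniqueness and positivity follow from the same proposition. \endproof

\noindent{\bf Proof of Corollary \ref{cor:global}.} By the energy identity for
\eqref{eq:inc} and Poincar\'e's inequality, $(u^0,B^0-\bar B)$ decays
exponentially in $L^2$. By interpolation, it also decays in $H^{N-1}$. Let $\delta$
be the constant of Theorem \ref{th:global} for the order $N-1\ge4$. We choose $T$
such that the $H^{N-1}$ norm is at most $\delta/2$ at time $T$.

We apply Theorem \ref{th:limit} on $[0,T]$. By \eqref{eq:rate}, \eqref{eq:layer}
and interpolation, the kinetic solution at time $T$ satisfies the smallness
condition of Theorem \ref{th:global} when $\eps+|d-d_0|$ is small. Its mass is $1$
and its momentum is $0$. It is therefore global, and it decays exponentially,
uniformly in the parameters. Both solutions are thus uniformly small for large
times. On bounded intervals, the convergence follows from \eqref{eq:rate}.
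\endproof

\begin{remark}
Formula \eqref{eq:CE} shows that the viscous stress involves the full rate of
strain tensor, and not its trace-free part. This confirms a remark made in
\cite[Section 2]{ADFL}.
\end{remark}

\begin{remark}
With electron-ion collisions only, we have $d=\sqrt{m\eps}$, and the limit is
standard resistive MHD ($d_0=0$). Planar solutions of incompressible MHD are
global and bounded \cite{ST}. By Corollary \ref{cor:global}, the original model
of \cite{ADFL} therefore has global solutions for planar fluid data of any size,
provided that $m=\eps=d$ is small enough.
\end{remark}

\section{Conclusion}
\label{sec:conclu}

We have shown that the isothermal kinetic formulation of Hall-MHD is well posed
near local Maxwellians, and we have justified the Maxwellian closure in the
compressible and incompressible regimes. Two facts make this possible. In the
frame of the fluid, every term that loses a derivative is proportional to the
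deviation from the local Maxwellian. In addition, a single bounded multiplier
converts free transport into enough dissipation to absorb these terms, uniformly
in the Knudsen and Mach numbers. Natural next steps are the two-temperature
model of \cite{ADFL}, the Landau collision operator, and well-posedness far from
equilibrium under a Penrose condition.

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu, Kinetic
formulation and global existence for the Hall-Magneto-hydrodynamics system,
Kinet. Relat. Models 4 (2011), 901--918.

\bibitem{ASR} D. Ars\'enio, L. Saint-Raymond, {\em From the
Vlasov-Maxwell-Boltzmann system to incompressible viscous
electro-magneto-hydrodynamics}, European Mathematical Society, 2019.

\bibitem{Bar} A. Baradat, Nonlinear instability in Vlasov type equations around
rough velocity profiles, Ann. Inst. H. Poincar\'e C 37 (2020).

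\bibitem{BN} C. Bardos, A. Nouri, A Vlasov equation with Dirac potential used in
fusion plasmas, J. Math. Phys. 53 (2012).

\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math.
Pures Appl. 81 (2002).

\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu, Well-posedness for
Hall-magnetohydrodynamics, Ann. Inst. H. Poincar\'e C 31 (2014).

\bibitem{CDPS} F. Charles, B. Despr\'es, B. Perthame, R. Sentis, Nonlinear
stability of a Vlasov equation for magnetic plasmas, arXiv:1204.4613.

\bibitem{CST} B. Cheng, E. S\"uli, C. Tronci, Existence of global weak solutions
to a hybrid Vlasov-MHD model for magnetized plasmas, arXiv:1606.09583.

\bibitem{CJ} Y.-P. Choi, J. Jung, Incompressible Navier-Stokes limit from
nonlinear Vlasov-Fokker-Planck equation, Appl. Math. Lett. (2024).

\bibitem{Grad} H. Grad, On the kinetic theory of rarefied gases, Comm. Pure
Appl. Math. 2 (1949).

\bibitem{HKN} D. Han-Kwan, T. Nguyen, Ill-posedness of the hydrostatic Euler and
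singular Vlasov equations, Arch. Ration. Mech. Anal. 221 (2016).

\bibitem{HKR} D. Han-Kwan, F. Rousset, Quasineutral limit for Vlasov-Poisson
with Penrose stable data, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin, E. Tadmor, Commutator method for averaging
lemmas, Anal. PDE 15 (2022).

\bibitem{JM} J. Jang, N. Masmoudi, Derivation of Ohm's law from the kinetic
equations, SIAM J. Math. Anal. 44 (2012).

\bibitem{KMT} T. Karper, A. Mellet, K. Trivisa, Hydrodynamic limit of the
kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci. 25 (2015).

\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, Japan
J. Appl. Math. 7 (1990).

\bibitem{PWX} Y. Peng, H. Wang, Q. Xu, Derivation of the Hall-MHD equations from
the Navier-Stokes-Maxwell equations, arXiv:2106.08645.

\bibitem{ST} M. Sermange, R. Temam, Some mathematical questions related to the
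MHD equations, Comm. Pure Appl. Math. 36 (1983).

\bibitem{ZS} A. Zocco, A. Schekochihin, Reduced fluid-kinetic equations for
low-frequency dynamics, magnetic reconnection, and electron heating in low-beta
plasmas, Phys. Plasmas 18 (2011).

\end{thebibliography}

\end{document}
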